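\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\un}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of Ceillier's conditions of standardness
for filtrations of stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a stationary process over a finite alphabet. Ceillier showed that its
natural filtration is standard when the remote past has little influence on
the present, this influence being measured either in the worst case or on
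average. We derive both theorems from one elementary observation. Drive two
copies of the process by the same innovations. If, whatever their pasts, the
expected time until they next disagree is infinite, then stationarity forces
them to coincide, and the process is a function of its innovations. Each
theorem is thus reduced to a lower bound on a product.
\end{abstract}

\section{Introduction}

\subsection{Setting}

Throughout, $X=(X_n)_{n\in\Z}$ is a stationary process over a finite alphabet
$A$. We ask whether $X$ can be rebuilt, in real time, from independent random
variables. Our vocabulary is that of~\cite{C}.

Given a process $\xi$, we write $\xi^{\lhd}_n=(\xi_k)_{k\le n}$ for its past at
time $n$ and $\F^\xi_n$ for the completed $\sigma$-field generated by this
past. We enlarge the probability space whenever this is convenient. A process
$U$ \emph{governs} $X$ when each $U_{n+1}$ is independent of $\F^{X,U}_n$ and
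each $X_{n+1}$ is a measurable function of $(U_{n+1},X^{\lhd}_n)$. It
\emph{generates} $X$ when $\F^X_n\subset\F^U_n$ for all $n$. If, besides these
inclusions, $\F^X_{n+1}$ and $\F^U_n$ are conditionally independent given
$\F^X_n$ for all $n$, then $\F^X$ is \emph{immersed} in $\F^U$. Finally, $\F^X$
is \emph{standard} when it can be immersed in the filtration of an i.i.d.\
sequence (with values in a standard Borel space). See~\cite{ES} for an account
of this notion, which is due to Vershik. The following well-known fact is
checked in section~\ref{s.imm}.

\begin{lemma}\label{l.imm}
If some i.i.d.\ sequence both governs and generates $X$, then $\F^X$ is
standard.
\end{lemma}

Governing sequences always exist, and the difficulty is to find one which
generates. For example, when the $X_n$ are independent fair signs, the products
$X_nX_{n-1}$ govern $X$ but cannot tell $X$ from $-X$. We shall show directly
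that, for suitable innovations, no ambiguity of this kind occurs.

\subsection{Statement of the results}

\begin{notation}
We write $\xi_{i:j}=(\xi_i,\ldots,\xi_j)$, which is the empty word if $j<i$.
Pasts are viewed, after a shift, as elements of the set $A^{\lhd}$ of
left-infinite words, and $xz$ is the word $x$ followed by the word $z$. We fix
a Borel version $p(\cdot|x)$, $x\in A^{\lhd}$, of the law of $X_1$ given
$X^{\lhd}_0=x$. For $z\in A^n$, $p(\cdot|z)$ is the law of $X_{n+1}$ given
$X_{1:n}=z$, or the law of $X_0$ if this event is negligible. The total
variation distance is $\|q-r\|=\frac12\sum_{a}|q(a)-r(a)|$.
\end{notation}

\begin{definition}
Let $Y$ be an independent copy of $X$. The pointwise influence and the average
influence at distance $n\ge0$ are
\begin{align*}
\delta_n&=\sup\big\{\|p(\cdot|xz)-p(\cdot|yz)\|\ ;\ x,y\in A^{\lhd},\ z\in A^n\big\},\\
\eta_n&=\E\big[\|p(\cdot|Y_{1:n})-p(\cdot|X^{\lhd}_0Y_{1:n})\|\big].
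\end{align*}
For a sequence $(\varepsilon_n)_{n\ge0}$ in $[0,1]$, condition
$\mathcal H(\varepsilon)$ is
$$\sum_{k\ge0}\ \prod_{n=0}^{k}(1-\varepsilon_n)=+\infty.$$
\end{definition}

Bressaud, Maass, Mart\'inez and San Mart\'in~\cite{BMMS} proved standardness
for two letters, under such a condition on ratios of transition probabilities.
Ceillier~\cite{C} extended their result in two directions. The first concerns
pointwise influences, and we state it in the sharper form given by Ceillier and
Leuridan~\cite{CL}.

\begin{theorem}[{\cite[theorem 2]{C}, \cite[theorem 1]{CL}}]\label{t.delta}
Suppose that either
\begin{enumerate}
\item[(1)] $\mathcal H(2\delta/(1+\delta))$ holds, or
\item[(2)] $A$ has two elements and $\mathcal H(\delta)$ holds.
\end{enumerate}
Then $X$ is governed and generated by an i.i.d.\ sequence, so $\F^X$ is
standard.
\end{theorem}

The original hypothesis of~\cite{C}, namely $2\delta_0<1$ and
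$\mathcal H(2\delta)$, implies (1); see section~\ref{s.comp}. The second
extension, and the harder one, concerns average influences.

\begin{definition}
The priming condition holds when, almost surely, $p(a|X^{\lhd}_0)>0$ for all
$a\in A$.
\end{definition}

\begin{theorem}[{\cite[theorem 3]{C}}]\label{t.eta}
Suppose that the priming condition holds and that $\sum_n\eta_n<+\infty$. Then
$X$ is governed and generated by an i.i.d.\ sequence, so $\F^X$ is standard.
\end{theorem}

Our contribution is the proof. The arguments of~\cite{BMMS,C} construct
functions of the innovations which converge to $X_0$. For
theorem~\ref{t.delta}, this involves a stochastic comparison with an auxiliary
Markov chain, whose recurrence must then be analysed. For theorem~\ref{t.eta},
it involves a quantitative priming lemma, a division of the past into blocks of
many lengths, the extraction of a subsequence and both Borel--Cantelli lemmas.
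The paper~\cite{CL} extends theorem~\ref{t.eta} to general state spaces, which
we do not treat, and also goes through a quantitative priming lemma.

We use none of these steps, because we never approximate $X_0$. We take two
copies of $X$ with the same innovations. By stationarity, the mean time between
two of their disagreements is finite, unless they never disagree. Hence it
suffices that the copies have \emph{some} positive chance of agreeing forever,
however small and however dependent on their pasts. The earlier proofs needed a
conditional chance close to one.

The tools themselves are not new. Conditionally independent copies over a
common noise come from Yamada and Watanabe~\cite{YW}; see~\cite{Ku} for a
general form. The bound on the time between disagreements is the easy half of
Kac's lemma~\cite{Ka}. Our coupling is the rejection sampler of Broder,
Kleinberg--Tardos and Holenstein (see~\cite{B+}), a discrete analogue of the
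Poisson coupling of~\cite{CL}. From~\cite{BMMS,C} we keep the idea of drawing
the innovations from a coupling of all laws on $A$, and the one-step estimate
of section~\ref{s.delta}. From~\cite{C} we also keep the idea of comparing $X$
with a process run with the finite-word kernels $p(\cdot|z)$. Everything we
need from these sources is proved below.

Section~\ref{s.point} sets up the two copies and proves theorem~\ref{t.delta}.
Section~\ref{s.av} proves theorem~\ref{t.eta}. Section~\ref{s.aux} contains the
two small verifications postponed above.

\section{Pointwise influence}\label{s.point}

Sections~\ref{s.coupling} to~\ref{s.copies} make no assumption on the
influences and serve for both theorems.

\subsection{A coupling and its error}\label{s.coupling}

Let $S$ be the space of sequences of points of $A\times[0,1]$, and let $\mu$ be
the law on $S$ under which these points are independent and uniform. For a
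probability $q$ on $A$, put $\Gamma_q=\{(a,t):t<q(a)\}$. For $u\in S$, let
$g(u,q)\in A$ be the first coordinate of the first point of $u$ that lies in
$\Gamma_q$, or a fixed letter if there is no such point. The map $g$ is Borel.
Put $\varphi(d)=2d/(1+d)$.

\begin{lemma}\label{l.coupling}
Let $V$ have law $\mu$ and let $q,q',r$ be probabilities on $A$.
\begin{enumerate}
\item[(a)] The law of $g(V,q)$ is $q$.
\item[(b)] $\P[g(V,q)\ne g(V,r)]\le\varphi(\|q-r\|)\le2\|q-r\|$.
\item[(c)] If $q(a),q'(a),r(a)>0$, then $\P[g(V,q)=g(V,q')=g(V,r)=a]>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point of $V$ to fall in a set of positive measure is uniform on that
set, which gives (a). With $d=\|q-r\|$, the sets $\Gamma_q\cap\Gamma_r$ and
$\Gamma_q\cup\Gamma_r$ have total lengths $1-d$ and $1+d$. So the first point in
the union belongs to the intersection with probability $(1-d)/(1+d)$, and then
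$g(V,q)=g(V,r)$. This gives (b). The event in (c) occurs whenever the very
first point of $V$ is $(a,t)$ with $t<\min(q(a),q'(a),r(a))$.
\end{proof}

For case (2) of theorem~\ref{t.delta}, and only there, we identify $A$ with
$\{0,1\}$ and take instead $S=[0,1]$, $\mu$ uniform,
$g(u,q)=\un_{\{u<q(1)\}}$ and $\varphi(d)=d$. Properties (a) and (b) are then
immediate.

\subsection{Construction of a governing sequence}\label{s.gov}

Let $\mu_{q,a}$ be $\mu$ conditioned on $\{g(\cdot,q)=a\}$ if $q(a)>0$, and
$\mu$ otherwise. By (a), $\sum_aq(a)\mu_{q,a}=\mu$. Put
$P_n=p(\cdot|X^{\lhd}_n)$. Given the whole process $X$, draw the $U_n$,
$n\in\Z$, independently, $U_{n+1}$ having law $\mu_{P_n,X_{n+1}}$. Then $(X,U)$
is stationary. Since $P_n(X_{n+1})>0$ almost surely,
\begin{equation}\label{e.rec}
X_{n+1}=g\big(U_{n+1},p(\cdot|X^{\lhd}_n)\big)\quad\text{almost surely.}
\end{equation}
The law of $U^{\lhd}_n$ given $X$ depends only on $X^{\lhd}_n$, so the law of
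$X_{n+1}$ given $\F^{X,U}_n$ is still $P_n$. The law of $U_{n+1}$ given
$\F^{X,U}_n$ is therefore $\sum_aP_n(a)\mu_{P_n,a}=\mu$. Thus $U$ is i.i.d.\
and governs $X$. By lemma~\ref{l.imm}, it remains to show that $U$ generates
$X$.

\subsection{Two copies with the same innovations}\label{s.copies}

Let $X'$ be such that, given $U$, the processes $X$ and $X'$ are independent
and have the same law. Then $(X',U)$ is distributed as $(X,U)$, so $X'$ also
satisfies~\eqref{e.rec}. The triple $(X,X',U)$ is stationary, because $(X,U)$
is stationary and shifting $U$ does not change $\sigma(U)$. Put
$\G_n=\F^{X,X',U}_n$.

\begin{lemma}\label{l.fresh}
For every $n$, the sequence $(U_k)_{k>n}$ is independent of $\G_n$.
\end{lemma}

\begin{proof}
As $U$ governs $X$, this sequence is independent of $\F^{X,U}_n$. Hence the law
of $X^{\lhd}_n$ given $U$ is a function of $U^{\lhd}_n$. So is its tensor
square, which is the law of $(X^{\lhd}_n,X'^{\lhd}_n)$ given $U$. Since
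$(U_k)_{k>n}$ is independent of $U^{\lhd}_n$, the lemma follows.
\end{proof}

For $k\ge0$, let $B_k=\{X_{1:k}=X'_{1:k}\}$, so that $B_0$ is the sure event.
Both theorems will follow from the next criterion.

\begin{proposition}\label{p.crit}
If $\sum_{k\ge0}\P[B_k\,|\,\G_0]=+\infty$ almost surely, then $U$ generates
$X$.
\end{proposition}

\begin{proof}
Let $D=\{X_0\ne X'_0\}$. By stationarity,
$$
\E\Big[\un_D\sum_{k\ge0}\P[B_k\,|\,\G_0]\Big]
=\sum_{k\ge0}\P[D\cap B_k]
=\sum_{k\ge0}\P\big[X_{-k}\ne X'_{-k}\ ;\ X_{-k+1:0}=X'_{-k+1:0}\big].
$$
The last events are disjoint, so the sum is at most $1$. Hence $\P[D]=0$.

Put $\pi(a)=\P[X_0=a\,|\,U]$. It is $\F^U_0$-measurable, as noted in the proof
of lemma~\ref{l.fresh}. By conditional independence,
$$\E\big[\pi(a)(1-\pi(a))\big]=\P[X_0=a\ ;\ X'_0\ne a]=0.$$
So $\pi(a)\in\{0,1\}$, and $\un_{\{X_0=a\}}=\pi(a)$ almost surely. Thus $X_0$ is
$\F^U_0$-measurable and, by stationarity, each $X_n$ is $\F^U_n$-measurable.
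\end{proof}

\subsection{Proof of theorem~\ref{t.delta}}\label{s.delta}

On the event $B_n\in\G_n$, the pasts $X^{\lhd}_n$ and $X'^{\lhd}_n$ end with the
same $n$ letters, so the laws $p(\cdot|X^{\lhd}_n)$ and $p(\cdot|X'^{\lhd}_n)$
are within distance $\delta_n$. Since $\varphi$ is increasing,
\eqref{e.rec} and lemmas~\ref{l.coupling}(b) and~\ref{l.fresh} give
$\P[B_{n+1}\,|\,\G_n]\ge(1-\varphi(\delta_n))\un_{B_n}$. By induction,
$$\P[B_{k+1}\,|\,\G_0]\ge\prod_{n=0}^{k}\big(1-\varphi(\delta_n)\big).$$
In both cases of the theorem, the hypothesis says that these products have an
infinite sum. Proposition~\ref{p.crit} applies. \qed

\section{Average influences}\label{s.av}

We now work under the hypotheses of theorem~\ref{t.eta}.

\subsection{Priming lemma}

We only need to know that the priming condition persists when a word is
appended to the past.

\begin{lemma}\label{l.prime}
Almost surely, $p(a|X^{\lhd}_0z)>0$ for all letters $a$ and all finite words
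$z$.
\end{lemma}

\begin{proof}
Let $N\subset A^{\lhd}$ be a Borel set which is null for the law of
$X^{\lhd}_0$, and let $b\in A$. By stationarity,
$$0=\P[X^{\lhd}_1\in N\ ;\ X_1=b]=\E\big[\un_N(X^{\lhd}_0b)\,p(b|X^{\lhd}_0)\big].$$
By the priming condition, $\{x:xb\in N\}$ is null as well. By iteration, so is
$\{x:xz\in N\}$ for each of the countably many words $z$. Now take
$N=\{x:\min_ap(a|x)=0\}$.
\end{proof}

\subsection{Proof of theorem~\ref{t.eta}}

We show that $X$ and $X'$ can both follow a third process forever. This process
$Z=(Z_n)_{n\ge1}$ uses the same innovations and starts from the empty past: for
$n\ge0$,
$$Z_{n+1}=g(U_{n+1},R_n),\quad\text{where } R_n=p(\cdot|Z_{1:n}).$$
By lemmas~\ref{l.coupling}(a) and~\ref{l.fresh}, $Z$ is distributed as
$(X_n)_{n\ge1}$ and is independent of $\G_0$. For $n\ge0$, put
$$Q_n=p(\cdot|X^{\lhd}_0Z_{1:n}),\qquad Q'_n=p(\cdot|X'^{\lhd}_0Z_{1:n}),$$
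$$C_n=\big\{g(U_{n+1},Q_n)=g(U_{n+1},Q'_n)=Z_{n+1}\big\}.$$
By~\eqref{e.rec} and induction, $X_{1:k}=X'_{1:k}=Z_{1:k}$ on
$C_0\cap\cdots\cap C_{k-1}$, so this intersection is contained in $B_k$. The
laws $Q_n$, $Q'_n$ and $R_n$ are $\G_n$-measurable, hence
lemma~\ref{l.coupling}(b) and the definition of $\eta_n$ give
\begin{equation}\label{e.eta}
1-\P[C_n]\le2\,\E\|Q_n-R_n\|+2\,\E\|Q'_n-R_n\|=4\eta_n.
\end{equation}

The key point is that conditioning on $Z$ makes the events $C_n$ independent.
Indeed, for $z\in A^k$, the event
$$\{Z_{1:k}=z\}=\bigcap_{n=0}^{k-1}\big\{g(U_{n+1},p(\cdot|z_{1:n}))=z_{n+1}\big\}$$
puts one separate constraint on each of $U_1,\ldots,U_k$. Given $\G_0$ and
$Z_{1:k}$, the variables $U_{n+1}$, $0\le n<k$, are therefore independent with
laws $\mu_{R_n,Z_{n+1}}$, while $Q_n$, $Q'_n$ and $Z_{n+1}$ are fixed. So
$C_0,\ldots,C_{k-1}$ are conditionally independent, with conditional
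probabilities
$$c_n=\mu_{R_n,Z_{n+1}}\big\{u\in S:g(u,Q_n)=g(u,Q'_n)=Z_{n+1}\big\},$$
which do not depend on $k$. Consequently, for every $k$,
\begin{equation}\label{e.prod}
\P[B_k\,|\,\G_0]\ \ge\ \E\Big[\prod_{n=0}^{k-1}c_n\,\Big|\,\G_0\Big]
\ \ge\ \E\Big[\prod_{n\ge0}c_n\,\Big|\,\G_0\Big].
\end{equation}

Almost surely, $R_n(Z_{n+1})>0$, and $Q_n$ and $Q'_n$ have full support by
lemma~\ref{l.prime}, applied to $X$ and to $X'$. Hence $c_n>0$ by
lemma~\ref{l.coupling}(c). Moreover $\E[1-c_n]=1-\P[C_n]\le4\eta_n$
by~\eqref{e.eta}, so $\sum_n(1-c_n)$ is almost surely finite. It follows that
$\prod_nc_n>0$ almost surely. The right-hand side of~\eqref{e.prod} is then
almost surely positive, and it does not depend on $k$.
Proposition~\ref{p.crit} applies. \qed

\begin{remark}
Each hypothesis is used once. Priming makes the factors $c_n$ positive, and the
summability of $\eta$ makes their product converge. The first cannot be
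dropped. For the stationary alternating sequence on $\{0,1\}$, one may take
$p(\cdot|x)$ to depend only on the last letter of $x$, so that $\eta_n=0$ for
$n\ge1$. Yet $\F^X$ has a nontrivial tail and is not standard. In this example,
$c_0=0$ on the event $\{X_0\ne X'_0\}$.
\end{remark}

\section{Proofs of auxiliary facts}\label{s.aux}

\subsection{Proof of lemma~\ref{l.imm}}\label{s.imm}

Let $U$ govern and generate $X$, and write
$X_{n+1}=\psi_n(U_{n+1},X^{\lhd}_n)$. The variable $U_{n+1}$ is independent of
$\F^U_n$, and $X^{\lhd}_n$ is $\F^U_n$-measurable. So the law of $X_{n+1}$ given
$\F^U_n$ is the image of the law of $U_{n+1}$ under $\psi_n(\cdot,X^{\lhd}_n)$.
This law is $\F^X_n$-measurable, which is the conditional independence required
for the immersion of $\F^X$ in $\F^U$. \qed

\subsection{Comparison of the hypotheses on $\delta$}\label{s.comp}

The sequence $(\delta_n)$ is non-increasing. If $2\delta_0<1$, we therefore have
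$$0<1-2\delta_n\le1-\frac{2\delta_n}{1+\delta_n}\quad\text{for all } n\ge0,$$
so $\mathcal H(2\delta)$ implies $\mathcal H(2\delta/(1+\delta))$. \qed

\end{document}
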